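\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bv}{\bm{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Ent}{\mathsf{Ent}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\WPB}{\mathsf{WPB}}
\newcommand{\VCG}{\mathsf{VCG}}
\newcommand{\cx}{\preceq_{\mathrm{cx}}}

\title{Revenue Risk Minimization:\\ Insuring the Seller under Ex-Post Individual Rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how much revenue risk a seller must bear when bidders have independent private values, are never subsidized, and never pay more than the value of what they receive. For every environment and every implementable allocation rule, we identify a payment rule that minimizes all convex risk measures at once. We then show that it leaves very little risk. First, Myerson's lemma holds in the convex order: revenue can be made less risky than virtual surplus. Hence, in every downward-closed environment with values in $[0,1]$ and optimal expected revenue $\bar R$, a single auction gives every risk-averse seller a $1-1/(2\sqrt{\bar R})$ fraction of her optimal utility. Second, in multi-unit, matroid and position auctions with $n$ bidders, bounded densities and expected revenue of order $n$, revenue is \emph{exactly constant} except with probability $e^{-\Omega(n)}$. Both bounds on risk have the right order, and dominant-strategy mechanisms cannot achieve the second. Finally, we determine the polymatroid environments in which winner-pays-bid is always less risky than VCG: they are the markets for homogeneous items.
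\end{abstract}

\section{Introduction}

\subsection{Motivation}

A treasury that auctions bonds, or a platform that auctions advertising slots, plans its spending around the proceeds. Such a seller cares about the whole distribution of revenue. With independent private values, the allocation rule fixes what each type of bidder pays on average \cite{Myerson}. It does not fix the states in which she pays, and the seller can use this freedom to pass risk to risk-neutral bidders.

Es\H{o} and Fut\'o \cite{EF} showed that this insurance can be complete: every implementable allocation rule can be implemented with constant revenue. Their mechanism, however, charges losers and may pay money to bidders, which few sellers can do. The natural requirements are that payments be non-negative and ex-post individually rational (IR). Under these requirements the answer is known for one item, where the winner-pays-bid rule minimizes every convex measure of risk \cite{WHR}. Bojko, McAfee, Paes Leme, Sivan and Vassilvitskii \cite{BMPSV} showed that this fails for two items. They left the optimal rule open, even for two items and three uniform bidders. They also asked about heterogeneous items, position auctions, and the comparison with the Vickrey--Clarke--Groves (VCG) mechanism under general risk measures.

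Two basic questions are therefore unsettled. What is the least risky way to collect payments, and how much risk does it leave?

\subsection{Our Contribution}

We answer both questions. The main conclusion is that ex-post IR and the ban on subsidies cost a risk-averse seller very little. In a large market she can keep Myerson's allocation and still shed almost all risk.

\paragraph{The Risk-Minimizing Rule.} For every environment, all independent priors and every implementable allocation rule, one payment rule minimizes all convex risk measures (Theorems \ref{thm:opt} and \ref{thm:exist}). Each type of each bidder has a revenue target. She tops up the payments of the others towards her target, as far as her realized value allows. With one item this is winner-pays-bid. For two items and three uniform bidders we give the rule in closed form. Its variance is about $18$ times smaller than that of winner-pays-bid.

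\paragraph{Beyond Expected Virtual Surplus.} Myerson's lemma says that revenue and virtual surplus have the same mean. We show that payments can be chosen so that virtual surplus is a \emph{mean-preserving spread} of revenue (Theorem \ref{thm:virtual}). The construction is explicit and can be sampled efficiently. It follows that in every downward-closed environment, with no symmetry or regularity assumption, the revenue-optimal auction can be run with variance at most its mean $\bar R$. This auction is $(1-1/(2\sqrt{\bar R}))$-optimal for all concave utilities simultaneously (Corollary \ref{cor:dc}).

\paragraph{Beyond Concentration.} Much more is true in polymatroid environments, which include multi-unit, matroid and position auctions. There the risk-minimizing revenue obeys a zero--one law. Once paying bidders retain enough surplus, revenue equals one fixed number except with exponentially small probability (Theorem \ref{thm:constant} and Corollary \ref{cor:constant}). So the full insurance of Es\H{o} and Fut\'o survives ex-post IR up to an exponentially small error, and Myerson's allocation is optimal for every risk-averse seller up to such an error. In contrast, every dominant-strategy mechanism can be forced to lose $\Omega(\sqrt n)$.

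\paragraph{Winner-Pays-Bid vs VCG.} Among polymatroid environments, winner-pays-bid is less risky than VCG for all priors and all convex risk measures exactly when the environment splits into markets for homogeneous items (Theorem \ref{thm:vcg}). In position auctions even the variance ranking fails, and it fails with i.i.d.\ values.

\subsection{Related Work}

The closest paper is \cite{BMPSV}. Under interim IR, it characterizes a risk-minimizing rule in which one bidder pays. That rule is the case of ours in which payments have no upper limit, and Theorem \ref{thm:opt} extends its complementary slackness argument. The same paper obtains constant revenue for i.i.d.\ regular bidders and several items, with a rule that may charge a winner more than her value. It also ranks the variances of the pay-as-bid and uniform-price auctions for i.i.d.\ bidders.

Sundararajan and Yan \cite{SY} introduced the goal of one auction that is good for all concave utilities. They obtain constant factors for multi-unit auctions with i.i.d.\ regular values. For a known utility, Bhalgat, Chakraborty and Khanna \cite{BCK} obtain constant factors of up to $1-1/e$ in multi-unit auctions, including against the best ex-post IR Bayesian mechanism without subsidies. These papers ask for stronger incentive guarantees than we do, and they do not assume that individual values are small relative to revenue. Our guarantees tend to one and cover general feasibility constraints. Bhalgat, Gollapudi and Munagala \cite{BGM} give algorithms for a known utility in discretized settings.

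Several of our tools have precedents. For finite type spaces, choosing payments is a flow problem like the one behind Border's theorem \cite{Border,CKM}. A least majorized solution then exists by classical results \cite{Veinott,Fujishige,DR}, and Theorem \ref{thm:exist} is a continuous counterpart of those. Minimizing a quadratic subject to interim constraints appears in \cite{GGKMS}, and resampling types in a way that preserves the prior appears in \cite{HL}. Our tail bounds use the entropy method \cite{BLM}. To our knowledge, the comparison with virtual surplus and the zero--one law are new.

\section{Model and Preliminary Results}

\subsection{Setup and Auction Mechanisms}

\paragraph{Setup.} There are $n$ risk-neutral bidders with independent values $v_i\in[0,1]$. Each prior $F_i$ has either a positive density on an interval or finite support. An \emph{environment} is a set $X\subseteq[0,1]^n$ of feasible allocations. A direct mechanism consists of a possibly random allocation rule $\bm A(\bv)\in X$ and a payment rule $\bm P$, which may depend on the same random draws. Bidder $i$ has utility $v_iA_i-P_i$, and revenue is $R=\sum_iP_i$. Incentive and participation constraints apply to all types in $[0,1]$.

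\paragraph{Admissible Payments.} The rule $\bm A$ is \emph{implementable} if each $x_i(v_i)=\E[A_i\mid v_i]$ is non-decreasing. Non-negative IR payments make such a rule Bayesian incentive compatible (BIC) if and only if
\begin{equation}\label{eq:ret}\tag{RET}
\E[P_i\mid v_i]=z_i(v_i):=v_ix_i(v_i)-\int_0^{v_i}x_i(s)\,ds
\end{equation}
for all $i$ and $v_i$ \cite{Myerson}. We call $\bm P$ \emph{admissible} if it satisfies \eqref{eq:ret} and
\[
0\le P_i\le c_i,\qquad\text{where } c_i:=v_iA_i .
\]
We refer to $c_i$ as the \emph{cap} of bidder $i$. All admissible rules have the same expected revenue, denoted $\bar R$.

The \emph{winner-pays-bid} (WPB) rule $P_i=b_i(v_i)A_i$, with $b_i=z_i/x_i$ and $0/0=0$, is admissible. If $\bm A$ is deterministic and \emph{monotone}, meaning that $A_i$ is non-decreasing in $v_i$, then so is the \emph{threshold rule} $P_i=v_iA_i-\int_0^{v_i}A_i(s,\bv_{-i})\,ds$. For the efficient allocation this is VCG. When $A_i\in\{0,1\}$, it equals $p_iA_i$, where $p_i=p_i(\bv_{-i})$ is the infimum of the winning reports of bidder $i$.

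\subsection{Environments and Myerson's Allocation}

An environment is \emph{downward-closed} if $X\subseteq\{0,1\}^n$ and removing a winner preserves feasibility.

A \emph{polymatroid} environment is $X=\{\bm a\ge0:\sum_{i\in S}a_i\le\rho(S)\text{ for all }S\}$, where $\rho$ is monotone and submodular, $\rho(\emptyset)=0$ and $\rho(\{i\})\le1$. Write $\rho(i\mid S)=\rho(S+i)-\rho(S)$. A \emph{greedy rule} gives each bidder a score that is non-decreasing in her value. It discards bidders with negative scores and orders the others by decreasing score, breaking ties by index. Bidder $i$ receives $\rho(i\mid S)$, where $S$ is the set of her predecessors. Using values as scores gives the efficient allocation.

Let $\bar\phi_i\le1$ be the ironed virtual value of bidder $i$. We set it to $-1$ where it is negative and below the support of $F_i$. At other points outside the support it takes its value at the nearest support point to the left. \emph{Myerson's rule} maximizes $\sum_i\bar\phi_i(v_i)a_i$ over $X$. In a downward-closed environment we break ties by a fixed order on $X$, and in a polymatroid environment we use the greedy rule with scores $\bar\phi_i$. We use two standard facts \cite{Myerson,Elkind}. First, no BIC and interim IR mechanism has higher expected revenue than Myerson's rule. Second, if $a\ge0$ and $J$ is a non-empty set of the form $\{\bar\phi_i>a\}$ or $\{\bar\phi_i\ge a\}$, then
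\begin{equation}\label{eq:iron}
\E[\bar\phi_i(v_i)\one\{v_i\in J\}]=(\inf J)\,\P[v_i\in J].
\end{equation}

\subsection{Risk and the Seller's Utility}

We write $Y\cx Y'$ if $\E[g(Y)]\le\E[g(Y')]$ for every convex $g$. For non-negative variables with equal means, this holds if and only if $\E[(Y-t)^+]\le\E[(Y'-t)^+]$ for all $t\ge0$ \cite[Chapter 3]{SS}.

A \emph{utility} for the seller is a concave non-decreasing function $u$ with $u(0)=0$. Let $\OPT_u$ be the supremum of $\E[u(R)]$ over all BIC and interim IR mechanisms. This benchmark may charge losers and pay subsidies.

\begin{lemma}\label{lem:utility}
Let $R$ be the revenue of an admissible payment rule for Myerson's allocation, with $\bar R>0$. For every utility $u$,
\[
\E[u(R)]\ge\Big(1-\frac{\E[(\bar R-R)^+]}{\bar R}\Big)\OPT_u .
\]
\end{lemma}

\begin{proof}
As in \cite{SY}, Jensen's inequality gives $\OPT_u\le u(\bar R)$. Concavity and monotonicity give $u(r)\ge u(\bar R)\min\{r/\bar R,1\}$ for $r\ge0$.
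\end{proof}

We call $\E[(\bar R-R)^+]=\frac12\E|R-\bar R|$ the \emph{shortfall}.

\section{The Risk-Minimizing Payment Rule}\label{sec:rule}

Fix any environment and any implementable allocation rule. An admissible rule with revenue $R$ is a \emph{top-up rule} if there are measurable \emph{targets} $\pi_i:[0,1]\to[0,\infty]$ such that, almost surely and for every $i$,
\begin{equation}\label{eq:topup}
P_i=c_i\ \text{ if }\pi_i(v_i)>R,\qquad\qquad P_i=0\ \text{ if }\pi_i(v_i)<R .
\end{equation}
Equivalently, $P_i=\min\{c_i,(\pi_i(v_i)-R_{-i})^+\}$, where $R_{-i}=\sum_{j\ne i}P_j$. With one item, WPB is a top-up rule with $\pi_i=b_i$.

\subsection{Illustrative Example}\label{sec:example}

Two items are allocated efficiently among three bidders with uniform values, so $\bar R=1/2$. Let $\kappa=\frac12+\delta\approx0.50403$ be the solution near $\frac12$ of $16\delta=\kappa^4+27\delta^4$. Every bidder has the target
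\[
\pi(v)=\min\{\tfrac12+\tfrac23v,\ \kappa\}.
\]
Let $h>\ell$ be the values of the two winners.
\begin{itemize}
\item If $h<\kappa$, the higher winner pays $h$ and the lower pays $\min\{\ell,(\pi(\ell)-h)^+\}$.
\item If $h\ge\kappa$, the lower winner pays an amount $\tau(\ell)$ and the higher pays $\kappa-\tau(\ell)$.
\end{itemize}
Appendix \ref{app:example} gives $\tau$ explicitly and verifies that this is a top-up rule. By Theorem \ref{thm:opt} it is optimal. Revenue equals $\kappa$ with probability about $0.968$, and its variance is $(\kappa^5+27\delta^5)/40-\delta^2\approx0.00080$. The variance is about $0.0143$ under WPB and $0.15$ under VCG. The optimal second moment is thus about $0.2508$, below the estimate $0.255$ that \cite{BMPSV} obtained from a discretized program.

\subsection{Optimality and Existence}

For $t\ge0$, define the total cap and the expected payment of the types whose target exceeds $t$:
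\[
C_t=\sum_ic_i\one\{\pi_i(v_i)>t\},\qquad Z_t=\sum_i\E\big[z_i(v_i)\one\{\pi_i(v_i)>t\}\big].
\]

\begin{theorem}[Optimality Condition]\label{thm:opt}
Let $\bm P^*$ be a top-up rule with revenue $R^*$. Then:
\begin{enumerate}
\item[(a)] almost surely, $R^*>t$ if and only if $C_t>t$, so $R^*=\min\{t\ge0:C_t\le t\}$;
\item[(b)] $\E[(R^*-t)^+]=Z_t-\E[\min\{t,C_t\}]$ for every $t\ge0$;
\item[(c)] $R^*\cx R$ for the revenue $R$ of every admissible rule.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $T=\{i:\pi_i(v_i)>t\}$. If $R^*>t$, the bidders outside $T$ pay nothing, so $t<R^*=\sum_{i\in T}P_i^*\le C_t$. If $R^*\le t$, the bidders in $T$ pay their caps, so $C_t=\sum_{i\in T}P_i^*\le R^*\le t$. This proves (a). In both cases
\[
(R^*-t)^+=\sum_{i\in T}P_i^*-\min\{t,C_t\}.
\]
Whether $i\in T$ depends only on $v_i$, so taking expectations and using \eqref{eq:ret} gives (b).

Any admissible $\bm P$ satisfies $\sum_{i\in T}P_i\le\min\{R,C_t\}$, and therefore
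\[
(R-t)^+\ge\sum_{i\in T}P_i-\min\{t,C_t\}.
\]
By \eqref{eq:ret} and (b), the right-hand side has expectation $\E[(R^*-t)^+]$. The two revenues have equal means, so (c) follows.
\end{proof}

\begin{theorem}[Existence]\label{thm:exist}
Every implementable allocation rule has a top-up rule. All its top-up rules have almost surely the same revenue.
\end{theorem}

\begin{proof}
Consider the rules in $(L^2)^n$ that satisfy the admissibility constraints almost surely. They form a non-empty closed convex set. On this set $\E[R^2]$ is convex and continuous, and its sublevel sets are bounded because $0\le P_i\le R$. Hence it has a minimizer $\bm P$.

Fix $i$. For each $v_i$, the function
\[
t\mapsto\E\big[\min\{c_i,(t-R_{-i})^+\}\mid v_i\big]
\]
is continuous and non-decreasing on $[0,\infty]$. It runs from $0$ to $\E[c_i\mid v_i]\ge z_i(v_i)$. Let $\pi_i(v_i)$ be the least $t$ at which it equals $z_i(v_i)$. This defines a measurable function. Put $Q=\min\{c_i,(\pi_i(v_i)-R_{-i})^+\}$. Replacing $P_i$ by $Q$ preserves admissibility. We claim that $P_i=Q$ almost surely.

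Where $\pi_i=\infty$ we have $\E[c_i\mid v_i]=z_i(v_i)$, which forces $P_i=c_i=Q$. Elsewhere, $R_{-i}+Q>\pi_i$ implies $Q=0$, and $R_{-i}+Q<\pi_i$ implies $Q=c_i$. Hence $(R_{-i}+Q-\pi_i)(P_i-Q)\ge0$, and
\[
R^2-(R_{-i}+Q)^2=(P_i-Q)^2+2(R_{-i}+Q)(P_i-Q)\ge(P_i-Q)^2+2\pi_i(v_i)(P_i-Q).
\]
The last term has mean zero given $v_i$. Minimality of $\bm P$ now gives $\E[(P_i-Q)^2]=0$, which proves the claim and hence \eqref{eq:topup}.

To make the constraints hold everywhere, truncate $P_i$ to $[0,c_i]$ and use WPB on the null set of types $v_i$ at which \eqref{eq:ret} fails. Finally, all top-up rules minimize $\E[R^2]$ by Theorem \ref{thm:opt}. If two had different revenues, their average would do strictly better.
\end{proof}

From now on $R^*$ denotes this revenue. Whatever allocation a risk-averse seller chooses, she should collect payments by a top-up rule.

The two proofs use only independence and the existence of one bounded admissible rule. They therefore also apply to other caps, such as budgets, and to multi-dimensional types with given interim payments. Taking $c_i=\infty$ corresponds to interim IR. Part (a) then gives $R^*=\max_i\pi_i(v_i)$, the form found in \cite{BMPSV}.

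\section{Downward-Closed Environments}\label{sec:dc}

We now bound the risk that remains. By Theorem \ref{thm:opt}, it suffices to exhibit one admissible rule with little risk.

\subsection{Myerson's Lemma in the Convex Order}

Let $\bm A$ be deterministic and monotone, with values in $\{0,1\}^n$. It is \emph{non-bossy} if any change in $v_i$ that leaves $A_i$ unchanged also leaves $\bm A$ unchanged. Any rule that maximizes a sum of non-decreasing scores, with a fixed tie-breaking order, is monotone and non-bossy. Indeed, changing $v_i$ shifts the scores of all allocations that serve $i$ by the same amount.

We call integrable functions $\phi_i$ \emph{virtual values for $\bm A$} if
\begin{equation}\label{eq:vv}
\E[\phi_i(v_i)A_i\mid\bv_{-i}]=\E[p_iA_i\mid\bv_{-i}]\qquad\text{for all }i .
\end{equation}
If the priors have positive densities $f_i$ on $[0,1]$, the usual functions $v-(1-F_i(v))/f_i(v)$ satisfy \eqref{eq:vv} for every monotone rule. By \eqref{eq:iron}, the ironed virtual values satisfy it for Myerson's rule.

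\begin{theorem}\label{thm:virtual}
Let $\bm A$ be deterministic, binary, monotone and non-bossy, with virtual values $\phi_i$. There is an admissible payment rule whose revenue $R$ satisfies
\[
R\cx\Phi:=\sum_i\phi_i(v_i)A_i(\bv).
\]
In particular, $R^*\cx\Phi$.
\end{theorem}

\begin{proof}
Let $E_j$ be the operator $Y\mapsto\E[Y\mid\bv_{-j},A_j]$. It has three properties.
\begin{enumerate}
\item[(i)] For $i\ne j$, it fixes $\phi_iA_i$ and $v_iA_i$. This is because $\bm A$ is non-bossy, so $v_i$ and $A_i$ are functions of $(\bv_{-j},A_j)$.
\item[(ii)] For $i\ne j$, we have $\E[E_jY\mid v_i]=\E[Y\mid v_i]$, by the tower property.
\item[(iii)] $E_i(\phi_iA_i)=p_iA_i$, by \eqref{eq:vv}.
\end{enumerate}
Define
\[
P_i=E_nE_{n-1}\cdots E_{i+1}(p_iA_i).
\]
We have $0\le p_iA_i\le v_iA_i$. Conditional expectations preserve order, so (i) gives $0\le P_i\le v_iA_i$. The threshold rule satisfies \eqref{eq:ret}, so (ii) shows that $P_i$ does too. Thus $\bm P$ is admissible, after the same correction on null sets as before.

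By (i) and (iii), $P_i=E_n\cdots E_1(\phi_iA_i)$. The operator on the right is the same for every bidder, so summing over $i$ gives
\[
R=E_n\cdots E_1\Phi .
\]
By Jensen's inequality, each conditional expectation lowers $\E[g(\cdot)]$ for every convex $g$.
\end{proof}

\paragraph{Sampling the Payments.} The rule in the proof has a simple description. Allocate according to the reports, and then visit the bidders in the order $n,n-1,\dots,1$. At bidder $j$, record $p_jA_j$ at the current profile. Then redraw $v_j$ from $F_j$, conditional on her winning or losing as before. The payment $P_j$ is the expectation of the recorded amount.

The redraws change neither the allocation nor the distribution of the profile, and $v_j$ is untouched until her amount is recorded. So a single pass is already BIC and ex-post IR. Charging the average of $N$ independent passes keeps both properties exactly and adds at most $n^2/N$ to the variance. It requires $nN$ thresholds and conditional samples.

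\subsection{One Auction for All Risk-Averse Sellers}

\begin{corollary}\label{cor:dc}
Consider Myerson's allocation in any downward-closed environment, with $\bar R>0$. Let $R$ be either $R^*$ or the revenue constructed in Theorem \ref{thm:virtual}. Then
\[
\Var[R]\le\bar R,\qquad \P[R\le(1-\theta)\bar R]\le e^{-\theta^2\bar R/2}\quad\text{for }\theta>0,
\]
and, for every utility $u$,
\[
\E[u(R)]\ge\Big(1-\frac1{2\sqrt{\bar R}}\Big)\OPT_u .
\]
\end{corollary}

\begin{proof}
Here $\Phi=\max_{\bm a\in X}\sum_i\bar\phi_i(v_i)a_i$ and $\E[\Phi]=\bar R$. Let $\Phi_i$ be the same maximum subject to $a_i=0$. It does not depend on $v_i$. Downward closure gives $0\le\Phi-\Phi_i\le\bar\phi_iA_i\le1$, so $\sum_i(\Phi-\Phi_i)\le\Phi$. By fact (F3) of Appendix \ref{app:conc},
\[
\Var[\Phi]\le\bar R\qquad\text{and}\qquad\E[e^{-\theta(\Phi-\bar R)}]\le e^{\theta^2\bar R/2}.
\]
Both bounds pass to $R$ because $R\cx\Phi$. Markov's inequality gives the tail bound. The shortfall is at most $\frac12\sqrt{\Var[R]}$, so Lemma \ref{lem:utility} gives the last claim.
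\end{proof}

\paragraph{The Payment Rule Matters.} Take two groups of $n$ bidders, where only members of one group can be served. Each value is $1$ with probability $\frac14$ and $\frac12$ otherwise. Both virtual values are positive, so Myerson's rule serves the whole group that has more high values. Threshold payments total $n/2$ when the lead is at least two. The groups tie with probability $\Theta(n^{-1/2})$, and then every high-value winner is pivotal and pays $1$. Threshold payments therefore have variance $\Omega(n^{3/2})$, while $\Var[R^*]=O(n)$.

\paragraph{The Order of the Shortfall Is Tight.} Keep the same constraint. Let the first group have uniform values and the second have value $\frac14$ surely. By the central limit theorem,
\[
\bar R=\E\Big[\max\Big\{\sum_{i\le n}(2v_i-1)^+,\ \frac n4\Big\}\Big]=\frac n4+\Theta(\sqrt n).
\]
The second group is served with probability tending to $\frac12$, and it can pay at most $n/4$. So every admissible rule has shortfall $\Omega(\sqrt{\bar R})$.

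\section{Polymatroid Environments}\label{sec:poly}

In the last example, a small change in one value can replace all the winners. This cannot happen in a polymatroid, and almost all of the remaining risk then disappears.

\subsection{Constant Revenue with High Probability}

Fix a polymatroid and a greedy rule, for instance the efficient rule or Myerson's rule. Define
\[
m=\sum_i\E[A_i],\qquad\Gamma=\sum_i\E\big[\min\{z_i(v_i),\ v_ix_i(v_i)-z_i(v_i)\}\big].
\]
Here $m$ is the expected quantity sold. The number $\Gamma\le m/2$ measures the room for moving payments between states: a type contributes to it if she both pays something and keeps some surplus. Such room is necessary. If values lie in $\{0,1\}$ and the price is $1$, then $\Gamma=0$ and the payments are forced.

We need one concentration bound, which is proved in Appendix \ref{app:conc}.

\begin{lemma}\label{lem:conc}
Let $Y=\sum_iw_i(v_i)A_i$ for measurable $w_i:[0,1]\to[0,1]$. Let $\xi$ be $Y-\E[Y]$ or its negative. Then $\E|\xi|\le\sqrt m$, and for $0<y\le m$,
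\[
\P[\xi\ge y]\le e^{-y^2/(5m)},\qquad\E[(\xi-y)^+]\le\frac my\,e^{-y^2/(5m)} .
\]
\end{lemma}

\begin{theorem}\label{thm:constant}
Consider a greedy rule in a polymatroid environment. Suppose that $y:=\Gamma-\sqrt m>0$, and let $\varepsilon=e^{-y^2/(5m)}$. Then there is a constant $\kappa$ such that
\[
\P[R^*=\kappa]\ge1-2\varepsilon .
\]
Moreover, $\E[(\bar R-R^*)^+]\le(m/y)\,\varepsilon$.
\end{theorem}

\begin{proof}
The idea is that $R^*$ exceeds $t$ exactly when $C_t$ does, and that optimality keeps the mean of $C_t$ far from $t$ for \emph{every} $t$.

Fix $t\ge0$. Theorem \ref{thm:opt}(b) says that $Z_t=\E[(R^*-t)^+]+\E[\min\{t,C_t\}]$. Subtracting this from $\E[C_t]$ and from $\bar R$ gives
\begin{align}
\sum_i\E\big[(v_ix_i-z_i)\one\{\pi_i>t\}\big]&=\E[C_t]-Z_t=\E[(C_t-t)^+]-\E[(R^*-t)^+],\label{eq:up}\\
\sum_i\E\big[z_i\one\{\pi_i\le t\}\big]&=\bar R-Z_t=\E[(t-C_t)^+]-\E[(t-R^*)^+].\label{eq:down}
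\end{align}
The left-hand sides are non-negative. Every type contributes either her surplus to the first or her payment to the second, so their sum is at least $\Gamma$. Adding the two equations gives
\[
\E|C_t-t|\ge\Gamma .
\]
Lemma \ref{lem:conc} applies to $C_t$, with $w_i(v)=v\,\one\{\pi_i(v)>t\}$. Hence $|\E[C_t]-t|\ge\Gamma-\sqrt m=y$, and there are two cases.

\medskip\noindent\emph{Case 1: $\E[C_t]\ge t+y$.} Theorem \ref{thm:opt}(a), equation \eqref{eq:down} and Lemma \ref{lem:conc} give
\[
\P[R^*\le t]=\P[C_t\le t]\le\varepsilon,\qquad\E[(t-R^*)^+]\le\E[(t-C_t)^+]\le\frac my\varepsilon .
\]

\noindent\emph{Case 2: $\E[C_t]\le t-y$.} In the same way, using \eqref{eq:up},
\[
\P[R^*>t]=\P[C_t>t]\le\varepsilon,\qquad\E[(R^*-t)^+]\le\E[(C_t-t)^+]\le\frac my\varepsilon .
\]

Thus the distribution function of $R^*$ takes no value in $(\varepsilon,1-\varepsilon)$. We may assume that $\varepsilon<\frac12$, since otherwise the first claim is trivial. Let $\kappa$ be the least $t$ with $\P[R^*\le t]\ge1-\varepsilon$. Then $\P[R^*<\kappa]\le\varepsilon$, which proves the first claim. For the second, take $t=\bar R$. Then $\E[(t-R^*)^+]=\E[(R^*-t)^+]$, so either case gives the bound.
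\end{proof}

Bounded densities are enough to make $\Gamma$ large.

\begin{corollary}\label{cor:constant}
Consider a greedy rule in a polymatroid environment. Suppose that all priors have densities at most $L$ and that $\bar R\ge\beta n$ for some $\beta>0$. Let $\gamma=\beta^2/(2L)$ and suppose that $n\ge4/\gamma^2$. Then $R^*$ equals a constant with probability at least $1-2e^{-\gamma^2n/20}$. For Myerson's allocation and every utility $u$,
\[
\E[u(R^*)]\ge\Big(1-\frac{2}{\gamma\bar R}\,e^{-\gamma^2n/20}\Big)\OPT_u .
\]
\end{corollary}

\begin{proof}
Let $r_i=\E[z_i(v_i)]$ and $G_i(v)=\int_0^vz_i\,dF_i$. Since $z_i$ is non-decreasing, $z_i(v)\ge G_i(v)$. Since $x_i\ge z_i$,
\[
vx_i(v)-z_i(v)=\int_0^vx_i(s)\,ds\ge G_i(v)/L .
\]
As $L\ge1$, it follows that $\Gamma\ge\sum_i\E[G_i(v_i)]/L$. Next, $z_i\le1$ gives $G_i(v)\ge(r_i-1+F_i(v))^+$, so $\E[G_i(v_i)]\ge r_i^2/2$. Therefore
\[
\Gamma\ge\frac{\sum_ir_i^2}{2L}\ge\frac{\bar R^2}{2Ln}\ge\gamma n .
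\]
Since $m\le n$, we get $y\ge\gamma n/2$. Now apply Theorem \ref{thm:constant} and Lemma \ref{lem:utility}.
\end{proof}

\subsection{Lower Bounds}

\paragraph{The Exponent.} Suppose values are uniform. With probability at least $(\beta/2)^n$, all of them are below $\beta/2$, and ex-post IR then limits revenue to $\bar R/2$. So the shortfall is at least $e^{-O(n)}$.

\paragraph{The Environment.} Consider the last example of Section \ref{sec:dc}. For bidders in the first group, $x_i(v)$ is zero below $\frac12$ and tends to $\frac12$ above it. Thus $\Gamma$ and $m$ are both $\Theta(n)$, yet the shortfall is $\Omega(\sqrt n)$. Theorem \ref{thm:constant} therefore does not extend to all downward-closed environments.

\paragraph{Dominant Strategies.} Take $n$ uniform bidders and unlimited supply, so that Myerson's revenue is $\bar R=n/4$. Consider any ex-post IR mechanism in which truth-telling is dominant. Given $\bv_{-i}$, each type of bidder $i$ pays in expectation no more than under some lottery over posted prices. Hence
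\[
\E[P_i\mid\bv_{-i}]\le\tfrac14,\qquad\E[P_i\one\{v_i\le\tfrac12\}\mid\bv_{-i}]\le\max_pp(\tfrac12-p)=\tfrac1{16}.
\]
Let $B$ be the event that fewer than $n/2$ values exceed $\frac12$. Given $\bv_{-i}$, its indicator is $0$, $1$ or $\one\{v_i\le\frac12\}$. The conditional mean of $(\frac14-P_i)\one_B$ is non-negative in the first two cases and at least $\frac1{16}$ in the third. The third case has probability $\Theta(n^{-1/2})$. So
\[
\E[(\bar R-R)^+]\ge\sum_i\E[(\tfrac14-P_i)\one_B]=\Omega(\sqrt n).
\]
A seller with $u(r)=\min\{r,\bar R\}$ thus falls $\Omega(\sqrt n)$ short of $u(\bar R)$ under every such mechanism. Under the top-up rule she falls only $e^{-\Omega(n)}$ short.

\section{Winner-Pays-Bid vs VCG}

We end with the comparison of standard formats raised in \cite{BMPSV}. Throughout this section the allocation is the efficient greedy rule, and WPB is the implementation of that rule defined in Section 2.

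\begin{theorem}\label{thm:vcg}
In a polymatroid environment, $R^{\WPB}\cx R^{\VCG}$ holds for all independent priors if and only if the bidders can be partitioned into groups $N_j$ such that
\[
\rho(S)=\sum_ja_j\min\{|S\cap N_j|,k_j\}
\]
for some numbers $a_j\ge0$ and integers $k_j\ge0$.
\end{theorem}

\begin{proof}
\emph{Sufficiency.} The convex order is preserved by scaling and by independent sums. So it suffices to treat $k$ identical items with $0<k<n$. Let $p$ be the $(k+1)$-st highest value. Then $b_i(v_i)=\E[p\mid v_i,A_i=1]$. We follow the variance argument of \cite{BMPSV}, with Jensen's inequality in place of Cauchy--Schwarz. Since there are exactly $k$ winners, every convex $g$ satisfies
\[
\E\Big[g\Big(\sum_iA_ib_i\Big)\Big]\le\frac1k\sum_i\E[A_i\,g(kb_i)]\le\frac1k\sum_i\E[A_i\,g(kp)]=\E[g(kp)].
\]

\noindent\emph{Necessity, Step 1: reduction to matroids.} Suppose that $a:=\rho(i\mid S)>a':=\rho(i\mid S+j)>0$ for some distinct $i,j\notin S$. Give the bidders in $S$ value $1$ and bidder $i$ value $\frac12$. Let $v_j=\frac12\pm\eta$ with equal probabilities, and give everyone else value $0$. VCG revenue is continuous in $\bv$, so its variance tends to zero with $\eta$.

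Under WPB, the bidders in $S$ pay constant amounts. Bidder $j$ pays $0$ when her value is low. When it is high, she pays $\frac12(\rho(j\mid S)-\rho(j\mid S+i))=\frac12(a-a')$. Bidder $i$ bids $b=(\frac12-\eta)(a-a')/(a+a')$ and receives $a$ or $a'$, respectively. The two revenues differ by
\[
(a-a')(\tfrac12-b)\ge\frac{(a-a')a'}{a+a'}>0 .
\]
So the ranking fails for small $\eta$, even for the variance.

We may therefore assume that there is no such triple. Adding the elements of $S$ one at a time shows that $\rho(i\mid S)\in\{0,\rho(\{i\})\}$ always. Also,
\[
\rho(i\mid S)-\rho(i\mid S+j)=\rho(j\mid S)-\rho(j\mid S+i),
\]
so $j$ can affect the marginal of $i$ only if $\rho(\{i\})=\rho(\{j\})$. Hence $\rho$ is a direct sum of multiples of rank functions of connected matroids. It remains to show that each of these matroids is uniform.

\medskip\noindent\emph{Step 2: non-uniform matroids.} Suppose that a component $M$ is not uniform, and normalize its multiple to $1$. We use standard matroid facts \cite{Oxley}. The matroid $M$ has no loops and has a non-spanning circuit $C$. Let $K$ be the closure of $C$. By connectivity, some circuit $D$ meets both $K$ and its complement. The set $D\setminus K$ is independent in $M$ and dependent in $M/K$. So it contains a circuit $I$ of $M/K$, and $|I|\ge2$ because $K$ is closed.

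Give the bidders in $C$ value $\frac12$. Two bidders in $I$ have value $1$ with probability $q\in(0,1/|I|)$ and value $0$ otherwise. The rest of $I$ have value $1$, and all remaining bidders have value $0$. Every winner in $C$ has threshold $\frac12$.
\begin{itemize}
\item If some member of $I$ has value $0$, then $|C|-1$ members of $C$ win. The members of $I$ with value $1$ win with threshold $0$.
\item Otherwise, $|C|-2$ members of $C$ win. All of $I$ win, with threshold $\frac12$.
\end{itemize}
Thus $R^{\VCG}\ge t:=(|C|-1)/2$ always. Under WPB, a member of $I$ bids at most $q/2$. In the second case, which has probability $q^2$,
\[
R^{\WPB}\le\frac{|C|-2}{2}+\frac{|I|q}{2}<t .
\]
The ranking therefore fails for $g(r)=(t-r)^+$.
\end{proof}

The smallest instance of Step 2 is a matching market with two different items and four bidders. Two bidders want only the first item, and the other two accept either.

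Symmetry does not restore the ranking for position auctions. Take two slots with click rates $1$ and $\frac12$, and two bidders with values uniform on $[1-\eta,1]$. VCG revenue is half the lower value, so its variance tends to zero with $\eta$. The WPB bid at quantile $q$ tends uniformly to $b(q)=q/(1+q)$. WPB revenue thus tends to $b(q_{(1)})+\frac12b(q_{(2)})$, where $q_{(1)}\ge q_{(2)}$ are the two quantiles, and this has positive variance.

\section{Conclusion}

Under ex-post IR and without subsidies, every implementable allocation rule has a least risky payment rule, and this rule does not depend on the seller's utility. With Myerson's allocation, it leaves a shortfall of order at most $\sqrt{\bar R}$ in downward-closed environments. In large polymatroid markets it leaves an exponentially small one. In these markets, risk aversion gives the seller almost no reason to distort the allocation.

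Two questions remain. We do not determine the exactly optimal allocation for a given utility in a small market, where lower reserve prices can be worthwhile \cite{SY}. Also, although the rule of Theorem \ref{thm:virtual} can be sampled efficiently, we do not give an efficient algorithm for the top-up rule itself.

\appendix

\section{Useful Facts on Concentration}\label{app:conc}

Let $Y$ be a bounded function of independent variables $v_1,\dots,v_n$, and let each $Y_i$ be a bounded function of $\bv_{-i}$. Write $\psi(s)=e^s-s-1$ and $\Ent[W]=\E[W\log W]-\E[W]\log\E[W]$. We use the following facts from \cite[Chapters 3, 4 and 6]{BLM}.
\begin{enumerate}
\item[(F1)] $\Var[Y]\le\sum_i\E[(Y-Y_i)^2]$.
\item[(F2)] $\Ent[e^{\lambda Y}]\le\sum_i\E[e^{\lambda Y}\psi(-\lambda(Y-Y_i))]$ for all real $\lambda$.
\item[(F3)] Suppose that $0\le Y-Y_i\le1$ and $\sum_i(Y-Y_i)\le Y$. Then $\Var[Y]\le\E[Y]$, and $\log\E[e^{\lambda(Y-\E[Y])}]\le\psi(\lambda)\E[Y]$ for all real $\lambda$. Note that $\psi(\lambda)\le\lambda^2/2$ for $\lambda\le0$.
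\item[(F4)] $\E[QW]\le\Ent[W]+\E[W]\log\E[e^Q]$ for bounded $Q$ and bounded $W>0$.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lem:conc}]
Let $N$ be the set of bidders with non-negative scores, and let $Q=\sum_jA_j=\rho(N)$. Let $\bm A^{(i)}$ be the greedy allocation when bidder $i$ is removed. Define
\[
Y_i=\sum_{j\ne i}w_j(v_j)A_j^{(i)},\qquad Q_i=\sum_{j\ne i}A_j^{(i)}=\rho(N\setminus\{i\}).
\]
Neither depends on $v_i$. By submodularity, $A_j^{(i)}\ge A_j$ for $j\ne i$. By monotonicity, $Q_i\le Q$. Hence
\[
0\le\sum_{j\ne i}(A_j^{(i)}-A_j)=A_i-(Q-Q_i)\le A_i .
\]
It follows that $|Y-Y_i|\le A_i\le1$ and $0\le Q-Q_i\le A_i$. Now (F1) gives $\Var[Y]\le m$, and so $\E|\xi|\le\sqrt m$. Applying (F3) to $Q$ gives $\log\E[e^Q]\le(e-1)m$.

Let $|\lambda|\le\frac12$. We have $\psi(s)\le0.6s^2$ for $|s|\le\frac12$. So (F2) and (F4) give
\[
\Ent[e^{\lambda Y}]\le0.6\lambda^2\,\E[Qe^{\lambda Y}]\le0.6\lambda^2\big(\Ent[e^{\lambda Y}]+(e-1)m\,\E[e^{\lambda Y}]\big).
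\]
Since $0.6(e-1)/0.85<\frac54$, this yields $\Ent[e^{\lambda Y}]\le\frac54m\lambda^2\,\E[e^{\lambda Y}]$.

Put $\Lambda(\lambda)=\log\E[e^{\lambda(Y-\E[Y])}]$. The last inequality says that $(\Lambda(\lambda)/\lambda)'\le\frac54m$, and $\Lambda(\lambda)/\lambda\to0$ as $\lambda\to0$. Integrating from zero in either direction gives $\Lambda(\lambda)\le\frac54m\lambda^2$.

Take $\lambda=2y/(5m)\le\frac12$. Then $\E[e^{\lambda(\xi-y)}]\le e^{-y^2/(5m)}$. The two remaining claims follow from $\one\{s\ge0\}\le e^{\lambda s}$ and $s^+\le e^{\lambda s}/(e\lambda)$, since $1/(e\lambda)\le m/y$.
\end{proof}

\section{Two Items and Three Uniform Bidders}\label{app:example}

We verify the rule of Section \ref{sec:example}. The interim payment is $z(v)=v^2-\frac23v^3$. Let $s=\frac32\delta$, the point at which $\pi$ reaches $\kappa$, and define
\[
\tau(v)=\begin{cases}
0,& v\le s,\\[2pt]
\dfrac{2v(v-s)}{3(1-\kappa)},& s<v\le\kappa/2,\\[8pt]
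\dfrac{v-\frac53v^2-(\kappa-v)^2}{2(1-\kappa)},&\kappa/2<v<\kappa,\\[8pt]
\dfrac v4+\dfrac{\delta(1+2v)}{6v},&v\ge\kappa .
\end{cases}
\]

\paragraph{Caps.} We need $0\le\tau(v)\le\min\{v,\kappa\}$. On the second piece, $\tau(v)\le0.35v$. On the third, the numerator is concave, positive at both endpoints, and at most $0.6v$. On the fourth, $0<\tau(v)<0.26$.

\paragraph{Interim Payments.} For a bidder with value $v$, the event that she wins together with a bidder of value $w$ has density $2\min\{v,w\}$ in $w$. So for $v<\kappa$ she pays in expectation
\[
v^3+2v\int_v^\kappa\min\{v,(\pi(v)-w)^+\}\,dw+2v(1-\kappa)\tau(v).
\]
The integral equals $v\pi(v)-\frac32v^2$ for $v\le\kappa/2$, and $\frac12(\kappa-v)^2$ otherwise. On each of the first three pieces the total is $z(v)$.

For $v\ge\kappa$, she pays $\kappa v^2-T(v)+(1-v)T'(v)$, where $T(v)=\int_0^v2w\tau(w)\,dw$. Substitution shows that this equals $z(v)$ if
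\[
T(v)=\tfrac13\delta(1+v+v^2)+\tfrac16v^3 .
\]
The derivatives of the two sides agree by the definition of $\tau$, so it suffices to check $v=\kappa$. Integrating the first three pieces gives
\[
(1-\kappa)T(\kappa)=\tfrac13\kappa^3-\tfrac{23}{48}\kappa^4+\tfrac9{16}\delta^4 .
\]
The required value is $\frac13\delta+\frac13\kappa^3-\frac12\kappa^4$. These are equal precisely when $16\delta=\kappa^4+27\delta^4$.

\paragraph{Targets.} Suppose $h<\kappa$. Revenue is $\max\{h,\min\{h+\ell,\pi(\ell)\}\}\le\pi(h)$. The higher winner pays her cap, and the lower winner tops up to her target. Suppose instead that $h\ge\kappa$. Revenue is then $\kappa=\pi(h)$. The lower winner also has target $\kappa$ unless $\ell<s$, in which case she pays nothing. The loser has cap zero. So \eqref{eq:topup} holds.

\paragraph{Revenue Distribution.} The pair $(h,\ell)$ has density $6\ell$. For $t<\kappa$, revenue is at most $t$ exactly when $h+\ell\le t$, or when $h\le t$ and $\pi(\ell)\le t$. Hence
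\[
\P[R^*\le t]=\tfrac14\big(t^3+27((t-\tfrac12)^+)^3\big),
\]
and the remaining mass is at $\kappa$. Finally,
\[
\Var[R^*]=2\int_0^\kappa(\kappa-t)\,\P[R^*\le t]\,dt-\delta^2=\frac{\kappa^5+27\delta^5}{40}-\delta^2 .
\]

\end{document}
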